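\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[ruled]{algorithm2e}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\E}{\mathbb{E}}
\newcommand{\s}{\mathsf{s}}
\newcommand{\vc}[1]{\mathbf{#1}}
\newcommand{\OWDI}{\ensuremath{\mathsf{OWDI}}}
\newcommand{\OPT}{\mathrm{OPT}}
\DeclareMathOperator{\artanh}{artanh}

\title{A Short Proof of the Philosopher Inequality for Divisible Items}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the online allocation of $m$ divisible items to $n$ players whose monotone concave DR-submodular valuations are drawn independently from known distributions. Oliveira, Singh, and Singla proved that $2/3$ of the welfare of the best online policy can be obtained in polynomial time. Their proof rests on a two-variable inequality for a scaling function, which they establish through large polynomial identities checked by computer.

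\smallskip
We give a short proof that can be checked by hand. For the scaling function $1-\log_2(1+4^{-z})$, one application of Jensen's inequality removes one of the two variables, and what remains is a comparison of $2^k$ with $4k-2$. The same argument raises the factor to any constant below $\log_2(8/5)\approx 0.678$.
\end{abstract}

\section{Introduction}

In \emph{Online Welfare with Divisible Items} (\OWDI), a fixed stock of divisible goods is shared among players who appear one at a time. Each player has a random valuation, and their share must be fixed before later valuations are seen. A \emph{philosopher inequality} compares an efficient algorithm for this task with the best online policy, whose running time is unrestricted.

The main theorem of Oliveira, Singh, and Singla \cite[Theorem~1.1]{OSS26} is a philosopher inequality with factor $2/3$. Their algorithm reads a target bundle for each player from a concave relaxation. It then multiplies the target for each item by $\s(z)$, where $z$ is the ratio of the actual to the planned remaining supply. This achieves the factor $\s(1)$ whenever the \emph{scaling function} $\s$ is concave, satisfies $0\le \s(z)\le\min\{z,1\}$, and obeys
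\begin{equation}\label{eq:scaling}
\mu\,\s\Big(\frac z\mu\Big)+(1-\mu)\,\s\Big(\frac{z-\s(z)}{\mu}\Big)\;\ge\;\s(z)
\qquad\text{for all } z\ge0,\ \mu\in(0,1].
\end{equation}

The difficulty lies in meeting \eqref{eq:scaling} with $\s(1)\ge 2/3$. There is little room, since a numerical search reported in \cite{OSS26} puts the largest possible value of $\s(1)$ near $0.69$. The function used there is $1-1/(1+z+z^2/2+z^3/2)$. Clearing denominators in \eqref{eq:scaling} and removing common factors leaves a bivariate polynomial of degree $16$ with $45$ terms. After a change of variables, this polynomial is split into six groups whose signs are examined separately. Both the expansion and the regrouping are verified by computer algebra \cite[Appendix~C.3]{OSS26}. This suggests a question:
\begin{quote}
Is there a short reason why a scaling function can reach $2/3$?
\end{quote}

\subsection{Our Contribution and Techniques}

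We give such a reason, and with it a self-contained proof of the theorem with a slightly better constant. Throughout, $\alpha\coloneqq\log_2(8/5)$. Since $(8/5)^3=512/125>4$, we have $\alpha>2/3$.

\begin{theorem}\label{thm:main}
For every fixed $\varepsilon>0$, \OWDI{} with monotone concave DR-submodular valuations admits a polynomial-time $(\alpha-\varepsilon)$-approximation to the philosopher benchmark. In particular, it admits a polynomial-time $\frac23$-approximation.
\end{theorem}

Two ideas replace the polynomial computation. Both are carried out in Section~\ref{sec:scaling}.

\medskip\noindent\textbf{(1) One variable suffices.}
Inequality \eqref{eq:scaling} is an equality at $\mu=1$. Differentiating there gives the necessary condition
\begin{equation}\label{eq:tangent}
\s(z)-z\,\s'(z)\;\le\;\s\big(z-\s(z)\big)\qquad\text{for all } z\ge0,
\end{equation}
which we call the \emph{tangent inequality}. Integrating it and applying Jensen's inequality gives back \eqref{eq:scaling} for every $\mu$.

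\medskip\noindent\textbf{(2) A scaling function with a simple tangent inequality.}
We take $\s(z)=1-\log_2(1+4^{-z})$. In the variable $u=1-\s'(z)$, the two sides of \eqref{eq:tangent} are familiar power series. Their coefficient sequences have the same sum and cross only once, which proves the inequality.

\medskip
The relaxation, the form of the rounding rule, its submartingale analysis, and the passage from single items to bundles are all due to \cite{OSS26}. We prove each of them in a few lines, so no result of that paper is assumed. We also bound the benchmark directly, which makes their infinite configuration LP unnecessary.

\subsection{Related Work}

\emph{Philosopher inequalities:}
Papadimitriou, Pollner, Saberi, and Wajc \cite{PPSW21} showed that for stochastic bipartite matching, the best online policy can be approximated within a factor better than $1/2$. The factor was improved in \cite{BDL22}. The constraint in our relaxation is the divisible form, taken from \cite{OSS26}, of the online constraint in \cite{PPSW21,TT22}.

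\medskip\noindent\emph{Divisible items and contention resolution:}
The rounding rule of \cite{OSS26} is a capped variant of the online contention resolution schemes (OCRS) of Feldman, Svensson, and Zenklusen \cite{FSZ16}. The paper \cite{OSS26} also contains a $1/2$ prophet inequality and hardness results, which are separate from its main theorem and are not treated here. Chawla and Dang \cite{CD26} have since obtained single-sample prophet inequalities for divisible items.

\medskip\noindent\emph{Entropy inequalities:}
For our function, \eqref{eq:tangent} is equivalent to $H(p)\ge\log_2(1+4p(1-p))$, where $H$ is the binary entropy and $p=(1-u)/2$. Bounds of this kind are well studied; see Tops{\o}e \cite{Top01}. The expansion of $H$ around $1/2$ and the comparison of series through a single sign change are classical tools. What is new here is their use in building a scaling function.

\section{Model and Concave Relaxation}

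We first fix the setting, which is that of \cite{OSS26}, and then bound the benchmark by a concave program.

\subsection{Model}

There are $m$ items, each in unit supply, and players $1,\dots,n$ arrive in this order. Their valuations $V_1,\dots,V_n$ are independent, and $V_i=v_{i,k}$ with known probability $p_{i,k}>0$ for $k\in[d_i]$. After seeing $V_1,\dots,V_i$, an online policy, possibly randomized, gives player $i$ a bundle $\vc X_i\in[0,1]^m$. It must always satisfy $\sum_i\vc X_i\le\vc 1$, where vectors are compared coordinatewise.

\medskip\noindent\textbf{Benchmark.}
The philosopher benchmark $\OPT$ is the supremum of $\E[\sum_iV_i(\vc X_i)]$ over all online policies.

\medskip\noindent\textbf{Valuations.}
Each $v=v_{i,k}\colon[0,1]^m\to\mathbb R_+$ is monotone and concave, with $v(\vc 0)=0$. It is also \emph{DR-submodular}: $v(\vc x+\vc h)-v(\vc x)\ge v(\vc y+\vc h)-v(\vc y)$ whenever $\vc 0\le\vc x\le\vc y\le\vc y+\vc h\le\vc 1$.

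\medskip\noindent\textbf{Computational model.}
As in \cite{OSS26}, claims about running time assume the usual oracle access to the valuations needed for concave maximization. We use the standard guarantee of the ellipsoid method \cite{GLS88,BN01}. Given such access to a nonnegative concave function on an explicit rational polytope, it finds a feasible rational point with at least $1-\delta$ times the maximum value, in time polynomial in the input size and $\log(1/\delta)$.

\subsection{Concave Relaxation}

The variables are target bundles $\vc a_{i,k}\in\mathbb R^m$, one for each player and type. Write $\vc A_i$ for the random target that equals $\vc a_{i,k}$ when $V_i=v_{i,k}$. The program is
\begin{equation}\label{eq:relax}
\begin{aligned}
\max\quad & F(\vc a)\coloneqq\textstyle\sum_{i,k}p_{i,k}\,v_{i,k}(\vc a_{i,k})\\
\text{subject to}\quad & \vc 0\le\vc a_{i,k}\le\boldsymbol\lambda_i\coloneqq\vc 1-\textstyle\sum_{\ell<i}\E[\vc A_\ell]
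\qquad\forall i\in[n],\ k\in[d_i].
\end{aligned}
\end{equation}
Its objective is concave and its constraints are linear. We call $\boldsymbol\lambda_i$ the \emph{planned supply} before player $i$.

\begin{lemma}\label{lem:relax}
The optimal value of \eqref{eq:relax} is at least $\OPT$.
\end{lemma}
\begin{proof}
Given an online policy, let $\vc a_{i,k}\coloneqq\E[\vc X_i\mid V_i=v_{i,k}]$, so that $\E[\vc A_i]=\E[\vc X_i]$. The right side of $\vc X_i\le\vc 1-\sum_{\ell<i}\vc X_\ell$ is independent of $V_i$. Taking expectations given $V_i=v_{i,k}$ therefore yields $\vc a_{i,k}\le\boldsymbol\lambda_i$. By Jensen's inequality, the expected welfare of the policy is at most $F(\vc a)$.
\end{proof}

\section{Philosopher Inequality}

We now round a feasible solution of \eqref{eq:relax}. For $z\ge0$, define
\[
\s(z)\coloneqq1-\log_2(1+4^{-z})
\qquad\text{and}\qquad
w(z)\coloneqq z-\s(z)=\log_2\cosh(z\ln2).
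\]
Then $\s(0)=0$ and $\s(1)=\alpha$. The derivative $\s'(z)=1-\tanh(z\ln 2)$ is decreasing and lies in $(0,1]$. Hence $\s$ is increasing and concave, and $0\le\s(z)\le\min\{z,1\}$.

\begin{theorem}\label{thm:round}
For every feasible solution $\vc a$ of \eqref{eq:relax}, Algorithm~\ref{alg:main} is an online policy with expected welfare at least $\alpha F(\vc a)$.
\end{theorem}

The proof has two parts. Sections~\ref{sec:ocrs} and~\ref{sec:scaling} show that, for each item, a player receives on average at least an $\alpha$-fraction of the target. Section~\ref{sec:bundles} turns this into a bound on welfare and deduces Theorem~\ref{thm:main}.

\subsection{The Capped OCRS}\label{sec:ocrs}

Let $R_{i,j}$ denote the amount of item $j$ that is actually left when player $i$ arrives.

\medskip
\begin{algorithm}[H]
\caption{The rounding rule of \cite{OSS26}, run with our function $\s$}\label{alg:main}
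\DontPrintSemicolon
Set $R_{1,j}\gets1$ for all $j\in[m]$.\;
\For{each arriving player $i$ and each item $j$}{
Set $\theta_{i,j}\gets\s(R_{i,j}/\lambda_{i,j})$ if $\lambda_{i,j}>0$, and $\theta_{i,j}\gets1$ otherwise.\;
Give player $i$ the amount $Z_{i,j}\gets\theta_{i,j}A_{i,j}$, and set $R_{i+1,j}\gets R_{i,j}-Z_{i,j}$.\;
}
\end{algorithm}
\medskip

The supply is never exceeded. Indeed, if $\lambda_{i,j}=0$ then $A_{i,j}=0$, and otherwise $Z_{i,j}\le\lambda_{i,j}\,\s(R_{i,j}/\lambda_{i,j})\le R_{i,j}$. Note also that $\theta_{i,j}$ lies in $[0,1]$ and depends only on $V_1,\dots,V_{i-1}$. To bound its mean we need one more property of $\s$.

\begin{lemma}[Scaling Lemma]\label{lem:scaling}
The function $\s$ satisfies \eqref{eq:scaling}.
\end{lemma}

We first show how this lemma is used, and prove it in the next subsection.

\begin{lemma}[Submartingale Lemma]\label{lem:sub}
For every player $i$ and item $j$, we have $\E[\theta_{i,j}]\ge\alpha$.
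\end{lemma}
\begin{proof}
Drop the index $j$. Since $\theta_1=\s(1)=\alpha$, it is enough to fix $i<n$, condition on $V_1,\dots,V_{i-1}$, and show that $\theta_{i+1}$ has mean at least $\theta_i$. This is clear if $\lambda_{i+1}=0$. Otherwise put
\[
z\coloneqq R_i/\lambda_i,\qquad \mu\coloneqq\lambda_{i+1}/\lambda_i\in(0,1],\qquad Y\coloneqq A_i/\lambda_i .
\]
By \eqref{eq:relax} and independence, $Y$ takes values in $[0,1]$ and has mean $1-\mu$. Concavity of $\s$ gives
\begin{equation}\label{eq:step}
\theta_{i+1}=\s\Big(\frac{z-Y\s(z)}{\mu}\Big)\;\ge\;(1-Y)\,\s\Big(\frac z\mu\Big)+Y\,\s\Big(\frac{z-\s(z)}\mu\Big).
\end{equation}
By Lemma~\ref{lem:scaling}, the mean of the right side is at least $\s(z)=\theta_i$.
\end{proof}

\subsection{Proof of the Scaling Lemma}\label{sec:scaling}

We begin with the tangent inequality.

\begin{claim}\label{cla:tangent}
For all $z\ge0$, we have $\s(z)-z\,\s'(z)\le\s(w(z))$.
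\end{claim}
\begin{proof}
Let $u\coloneqq\tanh(z\ln2)\in[0,1)$. Then $\s(z)-z\,\s'(z)=zu-w(z)$ and $4^{-w(z)}=1-u^2$. Therefore
\begin{align*}
\ln2\cdot\big(\s(z)-z\,\s'(z)\big)&=u\artanh u+\tfrac12\ln(1-u^2)=\sum_{k\ge1}\Big(\frac1{2k-1}-\frac1{2k}\Big)u^{2k},\\
\ln2\cdot\s(w(z))&=-\ln\Big(1-\frac{u^2}2\Big)=\sum_{k\ge1}\frac{u^{2k}}{k\,2^k}.
\end{align*}
In each series the coefficients add up to $\ln2$. The second series minus the first is thus $\sum_k b_ku^{2k}$, where
\[
b_k=\frac1k\Big(\frac1{2^k}-\frac1{4k-2}\Big)\qquad\text{and}\qquad\sum_{k\ge1}b_k=0.
\]
We have $b_k\ge0$ for $k\le3$ and $b_k<0$ for $k\ge4$. In both cases $b_ku^{2k}\ge b_ku^6$, so $\sum_kb_ku^{2k}\ge u^6\sum_kb_k=0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:scaling}]
Fix $z\ge0$ and let $t\in(0,1]$. The function $w'(y)=\tanh(y\ln2)$ is concave on $\mathbb R_+$ and vanishes at $0$, so $w'(y/t)\le w'(y)/t$. Integrating over $y\in[0,z]$ gives $w(z/t)\le w(z)/t^2$. Together with Claim~\ref{cla:tangent} at the point $z/t$, this yields
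\[
\frac{d}{dt}\Big[t\,\s\Big(\frac zt\Big)\Big]
=\s\Big(\frac zt\Big)-\frac zt\,\s'\Big(\frac zt\Big)
\;\le\;\s\Big(w\Big(\frac zt\Big)\Big)
\;\le\;\s\Big(\frac{w(z)}{t^2}\Big).
\]
The case $\mu=1$ of \eqref{eq:scaling} is trivial, so let $\mu<1$ and integrate over $t\in[\mu,1]$. The average of $1/t^2$ on this interval is exactly $1/\mu$. Jensen's inequality now gives
\[
\s(z)-\mu\,\s\Big(\frac z\mu\Big)\;\le\;\int_\mu^1\s\Big(\frac{w(z)}{t^2}\Big)\,dt\;\le\;(1-\mu)\,\s\Big(\frac{w(z)}\mu\Big),
\]
which is \eqref{eq:scaling}.
\end{proof}

\subsection{From Single Items to Bundles}\label{sec:bundles}

DR-submodularity lets us add up the guarantees for the individual items, however they are correlated.

\begin{proof}[Proof of Theorem~\ref{thm:round}]
Condition on $V_i=v_{i,k}$, and abbreviate $v=v_{i,k}$, $\vc x=\vc a_{i,k}$, and $\vc Z=\vc Z_i\le\vc x$. For a vector $\vc y$, let $\vc y^{j}\coloneqq(y_1,\dots,y_j,0,\dots,0)$. The increments $\Delta_j\coloneqq v(\vc x^{j})-v(\vc x^{j-1})$ are nonnegative and sum to $v(\vc x)$. With $\vc e_j$ the $j$th unit vector, DR-submodularity and then concavity give
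\[
v(\vc Z^{j})-v(\vc Z^{j-1})\;\ge\;v(\vc x^{j-1}+\theta_{i,j}x_j\vc e_j)-v(\vc x^{j-1})\;\ge\;\theta_{i,j}\Delta_j .
\]
Summing over $j$, we get $v(\vc Z)\ge\sum_j\theta_{i,j}\Delta_j$. Each $\theta_{i,j}$ is independent of $V_i$, so Lemma~\ref{lem:sub} shows that $\E[V_i(\vc Z_i)\mid V_i=v_{i,k}]\ge\alpha\,v_{i,k}(\vc a_{i,k})$. Multiply by $p_{i,k}$ and sum over $i$ and $k$.
\end{proof}

It remains to account for finite precision.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix a rational $\delta$ with $0<\delta\le\min\{\varepsilon,1\}/3$. By Lemma~\ref{lem:relax}, the ellipsoid method finds a feasible rational $\vc a$ with $F(\vc a)\ge(1-\delta)\OPT$. Run Algorithm~\ref{alg:main} on $\vc a$, but allocate $\hat\theta_{i,j}A_{i,j}$, where $\hat\theta_{i,j}\in[\theta_{i,j}-2\delta,\theta_{i,j}]$ is a nonnegative integer multiple of $\delta$ computed from $R_{i,j}$ and $\lambda_{i,j}$. All stored numbers then have polynomial length, and the algorithm runs in polynomial time.

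Rounding down preserves feasibility. Since $\s$ is increasing, it turns the equality in \eqref{eq:step} into ``$\ge$'', so Lemma~\ref{lem:sub} still holds and $\E[\hat\theta_{i,j}]\ge\alpha-2\delta$. The proof of Theorem~\ref{thm:round}, applied to $\hat\theta$, shows that the expected welfare is at least
\[
(\alpha-2\delta)(1-\delta)\,\OPT\;\ge\;(\alpha-\varepsilon)\,\OPT .
\]
Choosing $\varepsilon=\alpha-\frac23$ gives the factor $\frac23$.
\end{proof}

\paragraph{Use of AI.}
This paper was written by an AI model. None of its proofs relies on computer algebra or numerical search.

{\small
\begin{thebibliography}{PPSW21}

\bibitem[BDL22]{BDL22}
Mark Braverman, Mahsa Derakhshan, and Antonio Molina Lovett.
Max-weight online stochastic matching: Improved approximations against the online benchmark.
In \emph{Proceedings of EC}, 2022. arXiv:2206.01270.

\bibitem[BN01]{BN01}
Aharon Ben-Tal and Arkadi Nemirovski.
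\emph{Lectures on Modern Convex Optimization}. SIAM, 2001.

\bibitem[CD26]{CD26}
Shuchi Chawla and Trung Dang.
Single-sample prophet inequalities: A combinatorial to single-item reduction.
arXiv:2610.03660, 2026.

\bibitem[FSZ16]{FSZ16}
Moran Feldman, Ola Svensson, and Rico Zenklusen.
Online contention resolution schemes.
In \emph{Proceedings of SODA}, 2016. arXiv:1508.00142.

\bibitem[GLS88]{GLS88}
Martin Gr\"otschel, L\'aszl\'o Lov\'asz, and Alexander Schrijver.
\emph{Geometric Algorithms and Combinatorial Optimization}. Springer, 1988.

\bibitem[OSS26]{OSS26}
Thiago Oliveira, Mohit Singh, and Sahil Singla.
Philosopher and prophet inequalities for divisible items.
arXiv:2607.11742, 2026.

\bibitem[PPSW21]{PPSW21}
Christos Papadimitriou, Tristan Pollner, Amin Saberi, and David Wajc.
Online stochastic max-weight bipartite matching: Beyond prophet inequalities.
In \emph{Proceedings of EC}, 2021. arXiv:2102.10261.

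\bibitem[Top01]{Top01}
Flemming Tops{\o}e.
Bounds for entropy and divergence for distributions over a two-element set.
\emph{Journal of Inequalities in Pure and Applied Mathematics}, 2(2), Article 25, 2001.

\bibitem[TT22]{TT22}
Alfredo Torrico and Alejandro Toriello.
Dynamic relaxations for online bipartite matching.
\emph{INFORMS Journal on Computing}, 2022.

\end{thebibliography}
}

\end{document}
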